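\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage{natbib}
\usepackage{xspace}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\psc}{PSC\xspace}
\newcommand{\spsc}{Strong-PSC\xspace}
\newcommand{\spscp}{Strong-PSC+\xspace}
\newcommand{\rpjrp}{Rank-PJR+\xspace}
\newcommand{\dpjrp}{$d$-PJR+\xspace}
\newcommand{\pmvc}{PMVC\xspace}
\newcommand{\tp}{\mathtt{top}}

\title{Strong Proportionality for Ranked Preferences in Polynomial Time}
\author{Claude}
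\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proportionality for solid coalitions, the classical fairness axiom for committee elections with ranked ballots, has two incomparable strengthenings. \spsc, the dual of the proportional multiwinner veto core, is satisfied by STV, and \rpjrp is satisfied by the Expanding Approvals Rule. Aziz, Guo, and Lederer and, independently, Micha and Kizilkaya proved that some committee always satisfies both. The running time bounds of their constructions are exponential in the committee size, and the former authors asked for a polynomial-time rule. We give such a rule, and it attains a strictly stronger guarantee. We introduce \spscp, under which the members of a coalition need not agree on the candidates they demand. This axiom implies \spsc, does not follow from \spsc and \rpjrp together, and can be verified in polynomial time, whereas verifying \spsc is coNP-complete. Our rule first assigns a shortlist to every seat so that \emph{every} way of filling the seats with distinct shortlisted candidates satisfies \spscp. It then finds a way of filling them that satisfies \rpjrp. The same shortlists work when ranks are replaced by any costs consistent with the ballots. Finally, we show that a closely related strengthening of \spsc, which STV also satisfies, is incompatible with \rpjrp.
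\end{abstract}

\section{Introduction}

In a multiwinner election with ranked ballots, $n$ voters order $m$ candidates, and $k$ of the candidates are to be elected. The standard test of whether the outcome is proportional is proportionality for solid coalitions (\psc), due to \citet{Dumm84}: a group that fills $\ell$ quotas and ranks the same set of candidates on top should get $\ell$ members of this set, or all of them if there are fewer. Exact agreement of this kind is fragile, and two ways of relaxing it have been proposed.

The first is \rpjrp \citep{BrPe23}, which protects groups whose members share an unelected candidate among their first $r$ choices. The second is \spsc \citep{AGL26}, also called robust \psc \citep{MiKi26}. It protects groups that would be solid if some interfering candidates were deleted, and it charges them one quota per deletion. \spsc is also a veto axiom in disguise, since reversing the ballots and complementing the committee turns it into the proportional multiwinner veto core (\pmvc). The two axioms separate the best-known proportional rules. The Single Transferable Vote (STV) satisfies only \spsc, and the Expanding Approvals Rule (EAR) satisfies only \rpjrp.

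Nevertheless, the axioms are compatible. \citet[Theorem~5]{AGL26} prove this by recursively repairing the outcome of STV, with a bound of $m^{O(k)}$ on the number of recursive calls. \citet{MiKi26} prove it with a variant of EAR whose running time is polynomial for fixed $k$ but exponential in $k$. \citet[Remark~5]{AGL26} ask for a polynomial-time rule. One obstacle is that verifying \spsc is coNP-complete, so an efficient rule cannot simply look for the claims that are still unmet and set budget aside for them.

In this paper, we answer the question without ever identifying these claims. Before electing anybody, we restrict each seat to a shortlist. The shortlists are narrow enough to meet all \spsc claims however the seats are filled, and wide enough to leave room for \rpjrp.

\subsection{Our Contributions}

We improve the compatibility theorem in both its running time and its guarantee (see also \Cref{tab:summary}).

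\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item We introduce \spscp, which differs from \spsc in that every member of a coalition may name her own set of unelected candidates. A committee can satisfy \spsc and \rpjrp, and even be core-stable, while failing \spscp (\Cref{prop:landscape}).

\item We compute, in polynomial time, $k$ shortlists all of whose transversals satisfy \spscp (\Cref{thm:lists}).

\item As our main result, we show that one of these transversals satisfies \rpjrp and can be found in polynomial time (\Cref{thm:main}). This remains true if ranks are replaced by arbitrary costs consistent with the ballots, such as distances in a metric space. By duality, a committee in the \pmvc that satisfies the dual of \rpjrp can be computed in polynomial time, too (\Cref{cor:dual}).

\item We identify a limit of such results. \spscp lets the demanded candidates depend on the voter. If we instead let the coalition depend on the demanded candidate, we obtain an axiom that STV still satisfies but that is incompatible with \rpjrp (\Cref{thm:impossible}).

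\item Lastly, we show that \spscp can be verified in polynomial time (\Cref{prop:verify}). The proportionality of our committees can thus be audited from the ballots and the list of winners alone.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{lcccl}
\toprule
 & \spsc & \spscp & \rpjrp & Running time bound\\
\midrule
EAR & no & no & yes & polynomial\\
STV & yes & yes & no & polynomial\\
\citet{AGL26} & yes & -- & yes & exponential in $k$\\
\citet{MiKi26} & yes & -- & yes & exponential in $k$\\
\Cref{thm:main} & yes & yes & yes & polynomial\\
\bottomrule
\end{tabular}
\caption{Guarantees of known constructions and of our rule. A dash means that we make no claim.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

We draw on the literature on proportional committees and on classical results about matchings.

\paragraph{Proportional Representation with Ranked Ballots.}
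EAR was introduced by \citet{AzLe20}, and \citet{BrPe23} showed that it satisfies \rpjrp while STV does not. Closest to our work are the papers of \citet{AGL26} and \citet{MiKi26}. Besides the compatibility theorem, both prove that STV satisfies \spsc, that EAR fails it, and that verification is hard. The idea of running EAR while holding back budget for \spsc is due to Micha and Kizilkaya, who reserve budget for unmet claims. Our reservations are instead fixed before any candidate is elected. Their robust Rank-PSC+ is an efficiently verifiable axiom as well, but it concerns output rankings and differs from \spscp. Our first phase treats small demands before large ones, as do the minimal demand rules that characterize \psc \citep{AzLe22} and \spsc \citep{DoPe26}. Those rules elect a candidate for an explicitly given unmet demand, which is the step we avoid. Our analysis of the second phase uses payments in the spirit of priceability \citep{PeSk20}, and PJR+ with distance thresholds has been studied in clustering by \citet{KePe24}.

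\paragraph{Transversals and Matroids.}
The transversals of a family of sets are the bases of a matroid \citep{EdFu65}. The function $\rho$ that drives our algorithm is the rank function of the dual matroid, and its properties in \Cref{lem:rho} are standard \citep[see][]{Oxle11}. Our density condition is a count of the kind used to build matroids from submodular functions \citep{Edmo70}. No matroid theory is needed to follow the proofs.

\section{The Model}

We first fix our notation and then recall the axioms and tools that we use.

\subsection{Multiwinner Elections}

We write $[j]=\{1,\dots,j\}$. There is a set $N=[n]$ of voters and a set $C$ of $m$ candidates. A \emph{profile} $R$ specifies a strict linear order $\succ_i$ on $C$ for each voter $i$. We write $X\succ_S Y$ if $x\succ_i y$ for all $i\in S$, $x\in X$, and $y\in Y$, and we drop the braces around singletons. A \emph{prefix} of voter $i$ is the set of her $r$ best candidates for some $r\in\{0,\dots,m\}$. Any two prefixes of the same voter are nested. A \emph{committee} is a set $W$ of $k$ candidates. As the other cases are trivial, we assume $1\le k<m$. Whenever sets $E_a$ are indexed by voters, seats, or other objects, we write $E_J=\bigcup_{a\in J}E_a$ for a set $J$ of indices.

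\subsection{Proportionality Axioms}

Like \citet{AGL26}, we use the Droop quota $\frac{n}{k+1}$ throughout.

\begin{definition}[\spsc]
A committee $W$ satisfies \spsc if $|W\cap X|\ge\min(|X|,\ell)$ holds whenever $S\subseteq N$, $X,Y\subseteq C$, and an integer $\ell\ge1$ satisfy $X\succ_S Y$ and $|S|>(\ell+|C\setminus(X\cup Y)|)\frac{n}{k+1}$.
\end{definition}

We state \rpjrp in a more general form. A \emph{cost function} $d\colon N\times C\to\mathbb{Q}$ is \emph{consistent} with $R$ if $x\succ_i y$ implies $d(i,x)\le d(i,y)$. In this case, $\tp_i(t)=\{c\in C\colon d(i,c)\le t\}$ is a prefix of voter $i$ for every threshold $t$.

\begin{definition}[\dpjrp and \rpjrp]
A committee $W$ satisfies \dpjrp if $|W\cap\tp_S(t)|\ge\ell$ for every threshold $t$, integer $\ell\ge1$, and group $S\subseteq N$ with $|S|>\ell\frac{n}{k+1}$ and $\bigcap_{i\in S}\tp_i(t)\not\subseteq W$. \rpjrp is the special case in which $d(i,c)$ is the position of $c$ in $\succ_i$.
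\end{definition}

We need two further notions of \citet{AGL26}. A committee $W$ is \emph{core-stable} if there are no $S\subseteq N$ and $X\subseteq C$ such that $|S|>|X|\frac{n}{k+1}$, the sets $X\setminus W$ and $W\setminus X$ are non-empty, and $X\setminus W\succ_S W\setminus X$. Every core-stable committee satisfies \spsc and \rpjrp \citep[Proposition~2]{AGL26}. Moreover, $W$ satisfies the \emph{dual} of an axiom if $C\setminus W$ satisfies the axiom for the committee size $m-k$ and the profile in which all ballots are reversed. The \pmvc is the dual of \spsc.

\subsection{Tools}

Apart from Hall's theorem, we rely on two classical facts. The first is the theorem of \citet{MeDu58}: if a bipartite graph has a matching that covers a set $P$ of left vertices and a matching that covers a set $Q$ of right vertices, then it has a matching that covers $P\cup Q$. The second is the following, whose short proof we recall in Appendix~\ref{app:tools}.

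\begin{lemma}[\citealp{Rhys70}]\label{lem:cut}
Given sets $E_1,\dots,E_p\subseteq C$, non-negative integer rewards $b_1,\dots,b_p$, a non-negative integer price $\pi$, and an index $a^*\in[p]$, one minimum cut computation finds the minimum of $\pi|E_J|-\sum_{a\in J}b_a$ over all $J\subseteq[p]$ with $a^*\in J$.
\end{lemma}

\section{From Strong-PSC to Strong-PSC+}\label{sec:axiom}

A violation of \spsc can be described as follows. There is a set $U$ of candidates that contains a set $X$ of $s\ge1$ unelected ones, all members of a group prefer $X$ to everything outside of $U$, and the group can pay for the other $|U|-s$ members of $U$ and for one more candidate. Our axiom keeps the price of the complaint but no longer asks the voters to agree on $X$.

\begin{definition}[\spscp]\label{def:plus}
A committee $W$ satisfies \spscp if there are no group $S\subseteq N$, set $U\subseteq C$, and integer $s\in[|U|]$ such that $|S|>(|U|-s+1)\frac{n}{k+1}$ and, for every $i\in S$, some set $X_i\subseteq U\setminus W$ of size $s$ satisfies $X_i\succ_i C\setminus U$.
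\end{definition}

\begin{example}\label{ex:strict}
Let $k=3$ and consider four voters with the following ballots, so that the quota is $1$.
\[
\begin{array}{ll@{\qquad\qquad}ll}
\succ_1\colon & a,x,y,w,b & \succ_3\colon & w,a,x,y,b\\
\succ_2\colon & b,x,y,w,a & \succ_4\colon & w,b,x,y,a
\end{array}
\]
The committee $W=\{w,x,y\}$ fails \spscp, as witnessed by $S=N$, $U=\{a,b,w\}$, $s=1$, $X_1=X_3=\{a\}$, and $X_2=X_4=\{b\}$. Indeed, the electorate could afford all of $U$, and every voter would then gain her best unelected candidate without losing any candidate she prefers to it.
\end{example}

The next proposition shows that satisfying \spscp and \rpjrp is strictly more demanding than satisfying \spsc and \rpjrp.

\begin{proposition}\label{prop:landscape}
\spscp has the following properties.
\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item It implies \spsc.
\item It is not implied by core-stability, and hence not by the conjunction of \spsc and \rpjrp.
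\end{enumerate}
\end{proposition}
\begin{proof}
For Claim (1), let $S$, $X$, $Y$, and $\ell$ witness that $W$ fails \spsc. Since $S\neq\emptyset$, the sets $X$ and $Y$ are disjoint. Put $U=C\setminus Y$, $X_i=X\setminus W$ for all $i\in S$, and $s=|X\setminus W|$. As $|W\cap X|<\min(|X|,\ell)$, we have $s\ge1$ and
\[
|U|-s+1=|C\setminus(X\cup Y)|+|W\cap X|+1\le|C\setminus(X\cup Y)|+\ell.
\]
Thus, $W$ fails \spscp.

For Claim (2), we show that the committee $W$ of \Cref{ex:strict} is core-stable. Suppose that $S$ and $X$ witness the opposite, so $|S|>|X|$. Since $X\setminus W\ne\emptyset$, we may assume by symmetry that $a\in X$. Every voter in $S$ prefers $a$ to the non-empty set $W\setminus X$, so $S\subseteq\{1,3\}$. This forces $X=\{a\}$ and $S=\{1,3\}$. But voter $3$ prefers $w\in W\setminus X$ to $a$, a contradiction.
\end{proof}

\section{Satisfaction of Strong-PSC+ and Rank-PJR+}\label{sec:rule}

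We now present our rule, which we call the \emph{Reserved Seats Rule}. \Cref{subsec:setup} introduces its ingredients. The first phase, in \Cref{subsec:reserve}, computes the shortlists and secures \spscp. The second phase, in \Cref{subsec:fill}, fills the seats and secures \dpjrp. Finally, \Cref{subsec:limits} shows that a similar strengthening of \spsc cannot be accommodated.

\subsection{Tokens and Shortlists}\label{subsec:setup}

\paragraph{Tokens.}
We split the budget of each voter into $k(k+1)$ \emph{tokens}, which inherit her ballot and her costs. Let $V$ be the set of all tokens, and let the price of a seat be $q=nk+1$ tokens. Since $|V|=(k+1)(q-1)$ and $q\ge k+1$, we have
\begin{equation}\label{eq:total}
kq\le|V|<(k+1)q.
\end{equation}
Moreover, for every integer $\ell\ge1$,
\begin{equation}\label{eq:large}
\text{a group $S$ with $|S|>\ell\tfrac{n}{k+1}$ owns at least $\ell q$ tokens.}
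\end{equation}
Indeed, such a group has $(k+1)|S|\ge\ell n+1$ and $\ell\le k$, so $k(k+1)|S|\ge\ell nk+k\ge\ell q$.

\paragraph{Shortlists.}
Let $\mathcal{L}=(L_1,\dots,L_j)$ be a sequence of subsets of $C$, where $L_h$ is the \emph{shortlist} of seat $h$. A \emph{transversal} of $\mathcal{L}$ is a set of $j$ distinct candidates $w_1,\dots,w_j$ with $w_h\in L_h$ for all $h$. For $X\subseteq C$, we define
\[
\rho(X)=\min_{I\subseteq[j]}\bigl(|X\cup L_I|-|I|\bigr).
\]
Intuitively, $\rho(X)$ is the number of candidates in $X$ that can remain unelected when the $j$ seats are filled, so $|X|-\rho(X)$ seats are guaranteed to go to $X$. The routine proof of the next lemma is in Appendix~\ref{app:tools}.

\begin{lemma}\label{lem:rho}
The function $\rho$ has the following properties.
\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item We have $\rho(C)=m-j$. Further, $\rho(\emptyset)=0$ if and only if $\mathcal{L}$ has a transversal.
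\item For all $X,Y\subseteq C$ and $c\in C$, we have $\rho(X)\le\rho(X\cup\{c\})\le\rho(X)+1$ and $\rho(X\cup Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y)$.
\item Appending $\ell\ge1$ copies of a set $L$ to $\mathcal{L}$ changes $\rho$ into $\rho'(X)=\min\{\rho(X),\rho(X\cup L)-\ell\}$.
\item If $W$ contains a transversal of $\mathcal{L}$, then $|X\setminus W|\le\rho(X)$ for all $X\subseteq C$.
\end{enumerate}
\end{lemma}

\subsection{Reserving the Seats}\label{subsec:reserve}

The first phase maintains a sequence $\mathcal{L}=(L_1,\dots,L_j)$ with its function $\rho$. Each token is either \emph{free} or \emph{reserved}. When a token $v$ is reserved, its ballot is permanently truncated to a prefix $A_v$. The main idea is to measure the length of a prefix by $\rho$ instead of by cardinality, which discounts the seats that the prefix is already guaranteed.

\paragraph{Phase 1.}
Initially, $j=0$ and all tokens are free. While $j<k$, we perform the following round. For a free token $v$ and a \emph{level} $s\in[m-j]$, let $P_v(s)$ be the shortest prefix $P$ of $v$ with $\rho(P)=s$. A non-empty set $K$ of free tokens is \emph{$s$-dense} if
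\[
|K|\ge q\cdot\bigl(\rho(P_K(s))-s+1\bigr),\qquad\text{where }P_K(s)=\bigcup_{v\in K}P_v(s).
\]
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item Take the smallest level $s$ that has an $s$-dense set, and an inclusion-minimal $s$-dense set $K$. Let $L=P_K(s)$ and $\ell=\rho(L)-s+1$.
\item Reserve every token $v\in K$ and set $A_v=P_v(s)$.
\item Append $\ell$ copies of $L$ to $\mathcal{L}$, and update $j$ and $\rho$ accordingly.
\end{enumerate}

The key property of this process is that the shortlists compensate the reserved tokens: every set $X$ is guaranteed enough seats to absorb all tokens whose truncated ballots lie within $X$.

\begin{lemma}\label{lem:invariant}
Every round of Phase 1 is well-defined and creates at least one seat. Moreover, the following statements hold initially and after every round.
\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item We have $j\le k$, and $\mathcal{L}$ has a transversal.
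\item The reserved tokens can be partitioned into sets $V_1,\dots,V_j$ of size $q$ such that $A_v\subseteq L_h$ for all $h\in[j]$ and $v\in V_h$.
\item For every $X\subseteq C$, at most $q(|X|-\rho(X))$ reserved tokens $v$ satisfy $A_v\subseteq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Initially, $\rho(X)=|X|$ and no token is reserved, so the statements hold. Suppose that they hold at the start of a round, where $j<k$. By Claims (1) and (2) of \Cref{lem:rho}, $\rho$ grows along every ballot from $0$ to $m-j\ge1$ in steps of zero or one. Hence, all prefixes $P_v(s)$ exist. By \eqref{eq:total} and Statement (2), at least $q$ tokens are free, so the set of all free tokens is $(m-j)$-dense. Thus, Step (i) can be carried out. Since $L$ contains a prefix $P_v(s)$, we have $\rho(L)\ge s$ and hence $\ell\ge1$.

We next observe that $|K|=q\ell$. Density gives $|K|\ge q\ell$. If this inequality were strict, then removing any token from $K$ would leave an $s$-dense set because $\rho$ is monotone, contrary to the minimality of $K$. Since no proper subset of $K$ is $s$-dense, we conclude that
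\begin{equation}\label{eq:sparse}
|J|\le q\cdot\bigl(\rho(P_J(s))-s+1\bigr)\qquad\text{for all non-empty }J\subseteq K.
\end{equation}

Statement (2) is maintained by splitting $K$ into $\ell$ sets of size $q$. In particular, $(j+\ell)q\le|V|$, so $j+\ell\le k$ by \eqref{eq:total}. Let $\rho'$ be the function after the round. Claim (3) of \Cref{lem:rho} gives $\rho'(\emptyset)=\min\{0,s-1\}=0$, so the new sequence has a transversal. This proves Statement (1).

For Statement (3), fix $X\subseteq C$ and let $J=\{v\in K\colon P_v(s)\subseteq X\}$. It suffices to show that $\rho'(X)\le\rho(X)-|J|/q$. This is clear if $J=\emptyset$. Otherwise, we have
\begin{align*}
\rho'(X)&\le\rho(X\cup L)-\ell\\
&\le\rho(X)+\rho(L)-\rho(X\cap L)-\ell\\
&\le\rho(X)-\bigl(\rho(P_J(s))-s+1\bigr)\\
&\le\rho(X)-|J|/q.
\end{align*}
The first two steps use Claims (3) and (2) of \Cref{lem:rho}. The third uses $\rho(L)-\ell=s-1$ and $P_J(s)\subseteq X\cap L$, and the last one is \eqref{eq:sparse}.
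\end{proof}

Hence, Phase 1 stops after at most $k$ rounds with exactly $k$ shortlists. At this point, $kq$ tokens are reserved and, by \eqref{eq:total}, fewer than $q$ tokens are free. We now show that the shortlists meet all claims under \spscp.

\begin{theorem}\label{thm:lists}
Phase 1 runs in polynomial time. Its shortlists $L_1,\dots,L_k$ have a transversal, and each of their transversals satisfies \spscp.
\end{theorem}
\begin{proof}
A transversal exists by \Cref{lem:invariant}. Suppose that some transversal $W$ fails \spscp, as witnessed by $S$, $U$, $s$, and $(X_i)_{i\in S}$. By \eqref{eq:large}, the set $K^*$ of tokens owned by $S$ has size at least $q(|U|-s+1)$. For a token $v\in K^*$ owned by voter $i$, let $Q_v$ be the shortest prefix of $i$ that contains $X_i$. Since $X_i\succ_i C\setminus U$, we have $Q_v\subseteq U$. Furthermore, $W$ contains a transversal of every initial segment of $(L_1,\dots,L_k)$. By Claims (2) and (4) of \Cref{lem:rho}, it thus holds throughout Phase 1 that
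\begin{equation}\label{eq:level}
s\le|Q_v\setminus W|\le\rho(Q_v)\le\rho(U)\le m-j\qquad\text{for all }v\in K^*.
\end{equation}

Call a state of the process \emph{good} if all reserved tokens $v\in K^*$ satisfy $A_v\subseteq U$. The initial state is good. In a good state, Statement (3) of \Cref{lem:invariant} and \eqref{eq:level} show that the set $F$ of free tokens in $K^*$ satisfies
\begin{equation}\label{eq:free}
|F|\ge q(|U|-s+1)-q(|U|-\rho(U))=q(\rho(U)-s+1)\ge q.
\end{equation}
Consider a round that starts in a good state. By \eqref{eq:level}, $s$ is a level and $P_v(s)\subseteq Q_v\subseteq U$ for all $v\in F$. Hence, $\rho(P_F(s))\le\rho(U)$, and $F$ is $s$-dense by \eqref{eq:free}. The round therefore uses some level $s'\le s$, and every token $v\in F$ that it reserves gets the prefix $A_v=P_v(s')\subseteq P_v(s)\subseteq U$. So the next state is good as well. By induction, the final state is good, and \eqref{eq:free} shows that at least $q$ tokens are free at the end. This is a contradiction.

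It remains to bound the running time. There are $nk(k+1)$ tokens and at most $k$ rounds. A value $\rho(X)$ can be computed by \Cref{lem:cut} with price $1$, where $X$ is the forced set and has reward $0$, and each shortlist has reward $1$. This yields all prefixes $P_v(s)$. Next, by the definition of $\rho$, a set $F$ of free tokens has an $s$-dense subset if and only if
\[
q\,|P_K(s)\cup L_I|-|K|-q|I|\le q(s-1)\qquad\text{for some }\emptyset\ne K\subseteq F\text{ and }I\subseteq[j].
\]
We decide this by applying \Cref{lem:cut} once for each choice of a forced token in $F$. Here, the price is $q$, the set $P_v(s)$ has reward $1$ for each $v\in F$, and each shortlist has reward $q$. Trying all levels gives the level $s$ of Step (i). To find $K$, we start with the set $F$ of all free tokens and scan it once, deleting a token whenever the remaining set still has an $s$-dense subset. The resulting set has an $s$-dense subset, but none of its proper subsets does. It is thus an inclusion-minimal $s$-dense set.
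\end{proof}

\subsection{Filling the Seats}\label{subsec:fill}

Now fix a cost function $d$ that is consistent with $R$. From here on, $\mathcal{L}$ and $\rho$ refer to the final shortlists, and we set $A_v=C$ for the tokens that are still free. The second phase resembles EAR on the truncated ballots, except that the payments for earlier winners may be rearranged at any time.

\paragraph{Phase 2.}
A token $v$ \emph{accepts} candidate $c$ at threshold $t$ if $c\in A_v\cap\tp_v(t)$. A set $T\subseteq C$ is \emph{$t$-affordable} if each of its members can be given $q$ tokens that accept it at threshold $t$, with no token used twice. We start with $T=\emptyset$ and go through the values $t$ of $d$ in increasing order. For each value, we scan the candidates outside of $T$ once, adding $c$ to $T$ whenever $T\cup\{c\}$ is $t$-affordable. The Reserved Seats Rule returns the final set $T$.\medskip

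Affordability is preserved when we pass to a subset or raise the threshold. Therefore, the set $T_t$ obtained after processing the value $t$ is an inclusion-maximal $t$-affordable set. Our results hold for all ways of choosing $K$ in Phase 1 and the scanning order in Phase 2.

\begin{example}
In the profile of \Cref{ex:strict}, each voter has $12$ tokens and $q=13$. One run of the rule is as follows. The first round reserves all tokens of voter $3$ and one token of voter $4$ at level $1$, which gives $L_1=\{w\}$. Now $\rho(X)=|X\setminus\{w\}|$, so the second round can reserve the other $11$ tokens of voter $4$ and two tokens of voter $2$, again at level $1$. This gives $L_2=\{w,b\}$. A dense set must now contain tokens of both voters $1$ and $2$. At levels $1$ and $2$, it would need $26$ tokens, but only $22$ are free. The last round thus uses level $3$. It reserves, say, all tokens of voter $1$ and one token of voter $2$, and it sets $L_3=C$. With ranks as costs, Phase 2 elects $w$ at rank $1$, and $b$ and $x$ at rank $2$.
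\end{example}

Phase 2 never consults the shortlists. The next lemma shows that it respects them all the same.

\begin{lemma}\label{lem:transversal}
The set $W$ returned by Phase 2 is a transversal of $\mathcal{L}$. Moreover, the reserved tokens can be assigned to $W$ so that each winner receives exactly $q$ tokens and each token $v$ goes to a member of $A_v$.
\end{lemma}
\begin{proof}
Let $t$ be the largest value of $d$. At this threshold, each token $v$ accepts exactly the candidates in $A_v$, and $W=T_t$ is a maximal $t$-affordable set.

We first extend $W$ to a transversal. Let $X\subseteq W$ and let $z$ be the number of seats whose shortlists intersect $X$. Since $W$ is $t$-affordable, at least $q|X|$ tokens $v$ have $A_v\cap X\ne\emptyset$. At most $qz$ of them are reserved by Statement (2) of \Cref{lem:invariant}, and fewer than $q$ are free. Hence, $|X|<z+1$, that is, $|X|\le z$. By Hall's theorem, the members of $W$ can be matched to distinct seats whose shortlists contain them. Some matching also covers all seats, as $\mathcal{L}$ has a transversal. The Mendelsohn--Dulmage theorem now yields a transversal $W'\supseteq W$.

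Next, let $K$ be any set of reserved tokens and recall that $A_K=\bigcup_{v\in K}A_v$. Statement (3) of \Cref{lem:invariant} and Claim (4) of \Cref{lem:rho} give
\[
|K|\le q\bigl(|A_K|-\rho(A_K)\bigr)\le q\,|A_K\cap W'|.
\]
This is Hall's condition for matching the reserved tokens into $q$ copies of each member of $W'$, where token $v$ may be matched to copies of members of $A_v$. As there are $kq$ reserved tokens, all copies are used. In particular, $W'$ is $t$-affordable, so $W=W'$ by maximality. This proves both statements.
\end{proof}

The danger of truncation is that a token may sit idle although its owner would like to spend it on a candidate beyond $A_v$. We next show that all such tokens can be charged to winners within $A_v$, including winners that Phase 2 elects only at later thresholds.

\begin{lemma}\label{lem:payments}
Let $W$ be the set returned by Phase 2. For every threshold $t$, there is an assignment of some of the tokens to members of $W$ such that
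\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item each winner receives at most $q$ tokens, and each assigned token $v$ goes to a member of $\tp_v(t)$, and
\item for each $c\in C\setminus W$, fewer than $q$ unassigned tokens $v$ satisfy $c\in\tp_v(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t$ is smaller than all values of $d$, the empty assignment works. Otherwise, we may round $t$ down to a value of $d$, as this changes no set $\tp_v(t)$. Consider the bipartite graph with the tokens on one side and $q$ copies of each winner on the other. A token is adjacent to the copies of the winners that it accepts at threshold $t$.

Let $Z=\{v\in V\colon\tp_v(t)\not\subseteq A_v\}$. Every $v\in Z$ is reserved since $A_v\ne C$. Moreover, $A_v$ and $\tp_v(t)$ are prefixes of the same ballot, so $A_v\subseteq\tp_v(t)$ and $v$ accepts all of $A_v$. By \Cref{lem:transversal}, our graph thus has a matching that covers $Z$. Since $T_t\subseteq W$ is $t$-affordable, it also has a matching that covers all copies of the members of $T_t$. By the Mendelsohn--Dulmage theorem, a single matching covers both sets. We use it as our assignment, so Statement (1) holds.

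An unassigned token $v$ is not in $Z$ and therefore accepts all of $\tp_v(t)$. If $q$ unassigned tokens had a common candidate $c\notin W$ in their sets $\tp_v(t)$, we could give them to $c$ while every member of $T_t$ keeps its $q$ tokens. Then $T_t\cup\{c\}$ would be $t$-affordable, contradicting the maximality of $T_t$. This proves Statement (2).
\end{proof}

We are now ready to prove our main result.

\begin{theorem}\label{thm:main}
For every profile $R$, committee size $k$, and cost function $d$ consistent with $R$, the Reserved Seats Rule returns in polynomial time a committee that satisfies \spscp and \dpjrp. In particular, a committee satisfying both \spsc and \rpjrp can be computed in time polynomial in $n$ and $m$.
\end{theorem}
\begin{proof}
Phase 1 takes polynomial time by \Cref{thm:lists}. Phase 2 performs at most $m$ affordability tests for each of at most $nm$ thresholds, and each test is a bipartite matching problem of polynomial size. By \Cref{lem:transversal}, the output $W$ is a transversal of $\mathcal{L}$. Hence, it has size $k$ and satisfies \spscp by \Cref{thm:lists}.

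For \dpjrp, consider a threshold $t$, an integer $\ell\ge1$, a group $S$ with $|S|>\ell\frac{n}{k+1}$, and a candidate $c\in\bigcap_{i\in S}\tp_i(t)\setminus W$. Take the assignment of \Cref{lem:payments} for $t$. The group $S$ owns at least $\ell q$ tokens by \eqref{eq:large}, and fewer than $q$ of them are unassigned because of $c$. So more than $(\ell-1)q$ tokens are assigned to members of $W\cap\tp_S(t)$. Each of these winners receives at most $q$ tokens, and thus $|W\cap\tp_S(t)|\ge\ell$.

The last statement follows by using ranks as costs and applying \Cref{prop:landscape}.
\end{proof}

Running the rule on the reversed profile with $m-k$ seats and returning the unelected candidates gives the corresponding result for veto proportionality.

\begin{corollary}\label{cor:dual}
A committee that satisfies the duals of \spscp and of \rpjrp, and thus belongs to the \pmvc, can be computed in polynomial time.
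\end{corollary}

\begin{remark}
Phase 1 does not depend on $d$. For every profile and committee size, there is hence a single transversal matroid whose bases all satisfy \spscp and which, for every consistent cost function $d$, has a basis satisfying \dpjrp. Cost functions also cover ballots with ties. We break the ties arbitrarily to obtain $R$ and let $d(i,c)$ be one plus the number of candidates that $i$ strictly prefers to $c$ on her original ballot. The outcome then satisfies \rpjrp for these tied ranks, and \spscp for the voters' strict preferences.
\end{remark}

\begin{remark}
Priceable committees satisfy full proportional justified representation \citep{KLK25,CaEl25}, and a count of the same kind shows that our committees do so at every threshold. That is, if $|S|>|X|\frac{n}{k+1}$ and $|X\cap\tp_i(t)|\ge\ell\ge1$ for all $i\in S$, then $|W\cap\tp_S(t)|\ge\ell$. Suppose not, and let $u=|X\cap W\cap\tp_S(t)|<\ell$. In the assignment of \Cref{lem:payments}, at most $q(\ell-1)$ tokens of $S$ are assigned. For each token $v$ of $S$, the set $\tp_v(t)$ contains at least $\ell-u$ of the at most $|X|-u$ members of $X\setminus W$. By double counting, fewer than $q\frac{|X|-u}{\ell-u}\le q(|X|-\ell+1)$ tokens of $S$ are unassigned. So $S$ owns fewer than $q|X|$ tokens, contradicting \eqref{eq:large}.
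\end{remark}

\subsection{Limits of Improved Proportionality Guarantees}\label{subsec:limits}

A violation of \spsc involves one coalition and one set of unelected candidates. \spscp lets the set depend on the voter, so it is natural to ask whether we can also let the coalition depend on the candidate.

\begin{definition}[Candidatewise \spsc]
A committee $W$ satisfies \emph{candidatewise \spsc} if there are no sets $U\subseteq C$ and $\emptyset\ne X\subseteq U\setminus W$ such that, for every $x\in X$, more than $(|U|-|X|+1)\frac{n}{k+1}$ voters $i$ have $x\succ_i C\setminus U$.
\end{definition}

Taken alone, each of the two strengthenings is attained by a classical rule. The proof of the following proposition is in Appendix~\ref{app:stv}.

\begin{proposition}\label{prop:stv}
STV satisfies both \spscp and candidatewise \spsc.
\end{proposition}

However, only the first of these guarantees can be combined with \rpjrp.

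\begin{theorem}\label{thm:impossible}
There are a profile and a committee size for which no committee satisfies both candidatewise \spsc and \rpjrp.
\end{theorem}
\begin{proof}
Let $k=8$ and consider the following profile with $26$ voters and $13$ candidates. Each ballot is preceded by its multiplicity and is completed arbitrarily.
\[
\begin{array}{rl@{\qquad\qquad}rl}
10\colon & p_1,p_2,p_3,x,x',\dots & 10\colon & p'_1,p'_2,p'_3,x',x,\dots\\
1\colon & x,a',\dots & 1\colon & x',a,\dots\\
2\colon & a,b,c,x,\dots & 2\colon & a',b',c,x',\dots
\end{array}
\]
The quota is $\frac{26}{9}<3$, so any $3\ell$ voters exceed $\ell$ quotas. Suppose that $W$ satisfies both axioms, and let $P=\{p_1,p_2,p_3\}$ and $P'=\{p'_1,p'_2,p'_3\}$. Applying \rpjrp at rank $3$ to each group of ten voters shows that $P\cup P'\subseteq W$. Next, let $X=\{x,x'\}$ and $U=X\cup P\cup P'$, so that $|U|-|X|+1=7$. Each member of $X$ is preferred to all of $C\setminus U$ by at least $21$ voters. Hence, $W$ intersects $X$. Since the displayed parts of the ballots are symmetric, we may assume that $W=P\cup P'\cup\{x,z\}$ for some further candidate $z$.

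We now apply \rpjrp three times. At rank $2$, the three voters whose ballots start with $x',a$ or with $a,b$ share candidate $a$. This forces $z\in\{x',a,b\}$. At rank $3$, the four voters in the last row share $c$, so $z\in\{a,b,a',b',c\}$. Thus, $z\in\{a,b\}$. At rank $4$, the twelve voters whose ballots start with $p'_1$ or $a'$ share the unelected candidate $x'$. They are entitled to four winners from $P'\cup\{x',a',b',c\}$, but this set contains only three winners, a contradiction.
\end{proof}

\section{Verifying Strong-PSC+}\label{sec:verify}

Deciding whether a committee satisfies \spsc is coNP-complete \citep[Theorem~6]{AGL26}. A witness has to specify a set of candidates on which the coalition agrees. Under \spscp, no such choice is needed, because each voter does best by naming her $s$ favorite unelected candidates.

\begin{proposition}\label{prop:verify}
Whether a committee satisfies \spscp can be decided with $n(m-k)$ minimum cut computations.
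\end{proposition}
\begin{proof}
Fix a committee $W$. For $s\in[m-k]$, let $Q_i(s)$ be the shortest prefix of voter $i$ that contains $s$ candidates outside of $W$. We claim that $W$ fails \spscp if and only if
\begin{equation}\label{eq:verify}
n\,|Q_S(s)|-(k+1)|S|<n(s-1)\qquad\text{for some }s\in[m-k]\text{ and }\emptyset\ne S\subseteq N.
\end{equation}
This inequality is equivalent to $|S|>(|Q_S(s)|-s+1)\frac{n}{k+1}$. If it holds, then $U=Q_S(s)$ and $X_i=Q_i(s)\setminus W$ witness a violation. Conversely, let $S$, $U$, $s$, and $(X_i)_{i\in S}$ witness a violation, so that $S\ne\emptyset$ and $s\le m-k$. For each $i\in S$, the shortest prefix containing $X_i$ lies in $U$ and contains at least $s$ unelected candidates. Hence, $Q_S(s)\subseteq U$, and \eqref{eq:verify} follows. Finally, \Cref{lem:cut} minimizes the left-hand side of \eqref{eq:verify} for every $s$ and every choice of a voter who is forced to be in $S$.
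\end{proof}

As \rpjrp can be verified in polynomial time as well \citep{BrPe23}, the conjunction of \spscp and \rpjrp is always satisfiable, efficiently attainable, and efficiently verifiable.

\section{Conclusion}

We have shown that \spsc and \rpjrp can be satisfied together in polynomial time, which answers the computational question of \citet{AGL26}. The same holds for the strictly stronger and efficiently verifiable axiom \spscp and for arbitrary consistent costs in place of ranks. The reason is that the two requirements can be handled one after the other: the claims of almost solid coalitions are absorbed by one shortlist per seat, and these shortlists always leave enough freedom for \rpjrp. On the other hand, \Cref{thm:impossible} shows that not every guarantee of STV can be retained.

Several questions remain. The Reserved Seats Rule makes arbitrary choices about which tokens to reserve, and we have not tried to optimize its running time, so a faster variant that treats voters symmetrically would be desirable. We also do not offer a single natural axiom that implies both \spscp and \rpjrp and is always satisfiable. Finally, our matching arguments rely on all seats having the same price, and it would be interesting to know whether a similar result holds in participatory budgeting.

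\appendix

\section{Omitted Proofs of the Auxiliary Lemmas}\label{app:tools}

\begin{proof}[Proof of \Cref{lem:cut}]
We build a network with a source, a sink, a vertex for each index $a\in[p]$, and a vertex for each candidate. The arc from the source to $a$ has capacity $b_a$, except that it has infinite capacity for $a=a^*$. There is an arc of infinite capacity from $a$ to each $c\in E_a$, and an arc of capacity $\pi$ from each candidate to the sink. A cut is finite if and only if the set $J$ of indices on its source side contains $a^*$ and all of $E_J$ is on the source side, too. The cheapest such cut for a given $J$ has capacity $\pi|E_J|+\sum_{a\notin J}b_a$. This differs from our objective by the constant $\sum_{a\in[p]}b_a$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:rho}]
For Claim (1), the minimum defining $\rho(C)$ is attained at $I=[j]$. Further, $\rho(\emptyset)=0$ holds exactly if $|L_I|\ge|I|$ for all $I\subseteq[j]$, which is Hall's condition.

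For Claim (2), adding a candidate to $X$ raises each term $|X\cup L_I|-|I|$ by zero or one, so the same is true for the minimum. Next, let $I$ and $J$ attain the minima for $X$ and $Y$, respectively. The union of $X\cup L_I$ and $Y\cup L_J$ equals $(X\cup Y)\cup L_{I\cup J}$, and their intersection contains $(X\cap Y)\cup L_{I\cap J}$. Therefore,
\begin{align*}
\rho(X)+\rho(Y)&\ge|(X\cup Y)\cup L_{I\cup J}|+|(X\cap Y)\cup L_{I\cap J}|-|I\cup J|-|I\cap J|\\
&\ge\rho(X\cup Y)+\rho(X\cap Y).
\end{align*}

For Claim (3), the index sets that contain no new seat contribute $\rho(X)$ to the minimum. If an index set contains one new seat, adding the other new seats leaves the union unchanged and can only lower its term. The index sets that contain all new seats contribute $\rho(X\cup L)-\ell$.

For Claim (4), let $I\subseteq[j]$. The set $X\cup L_I$ contains $X\setminus W$ and at least $|I|$ members of $W$. Hence, $|X\setminus W|\le|X\cup L_I|-|I|$.
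\end{proof}

\section{Omitted Proof for STV}\label{app:stv}

Let $\theta=\frac{n}{k+1}$. In STV, every voter starts with weight $1$ and supports her best remaining candidate. If the supporters of some candidate have a total weight above $\theta$, one such candidate is elected and removed, and its supporters lose a total weight of $\theta$, with all weights staying non-negative. Otherwise, a candidate with the least support is eliminated. Once $k$ candidates are elected, the total remaining weight is $\theta$. We may thus let the process run on without changing the winners, until every unelected candidate has been eliminated.

\begin{proof}[Proof of \Cref{prop:stv}]
Let $W$ be the committee chosen by STV, and fix $U\subseteq C$. Consider a moment just before an elimination, and suppose that $e$ members of $U$ have been eliminated earlier. Let $S$ be a group in which every voter prefers some remaining member of $U$ to all of $C\setminus U$. So far, these voters have only supported members of $U$. They have hence lost a weight of at most $\theta$ for each elected member of $U$. The rest of their weight lies on the remaining members of $U$, each of which has support at most $\theta$ because an elimination is due. This shows that
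\begin{equation}\label{eq:stv}
|S|\le(|U|-e)\,\theta.
\end{equation}

Suppose that $S$, $U$, $s$, and $(X_i)_{i\in S}$ witness a violation of \spscp. Since $|U\setminus W|\ge s$, we can consider the moment just before the $s$-th elimination of a member of $U$. Then $e=s-1$, and every $X_i$ still has a remaining member. Thus, \eqref{eq:stv} gives $|S|\le(|U|-s+1)\theta$, a contradiction.

Now suppose that $U$ and $X$ witness a violation of candidatewise \spsc. Let $x$ be the last member of $X$ to be eliminated, and let $S=\{i\in N\colon x\succ_i C\setminus U\}$. Just before $x$ is eliminated, we have $e\ge|X|-1$. Hence, \eqref{eq:stv} gives $|S|\le(|U|-|X|+1)\theta$, which is again a contradiction.
\end{proof}

\end{document}
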